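\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{ax}{Axiom}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Information Costs as Forgone Consumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent who learns only from the prizes she consumes pays for information in forgone consumption. This paper determines exactly which information costs arise in this way from expected utility and a single, prior-independent menu of acts. They are the monotone costs that cannot be lowered by learning in stages and under which free information never hurts. A uniformly posterior separable cost qualifies if and only if its curvature, measured in likelihood units, is concave in beliefs, and then three prizes suffice. In particular, Shannon's mutual information is exactly forgone consumption. Conversely, among all strictly convex generalized entropies of a density, Shannon's is the only one under which free information never hurts. None of the three characterizations assumes smoothness.
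\end{abstract}

\section{Introduction}

Models of rational inattention charge a decision maker (DM) for information according to a formula, most often Shannon's mutual information \citep{sims}. The formula does not say what she gives up. It also prices the same experiment differently under different beliefs, which makes it hard to read as a technology.

\citet{jl} point to a possible source of such costs. The prize of an Anscombe--Aumann act is also a signal about the state, so a DM may accept a worse act in order to learn. They suggest that the resulting loss can microfound the cost of information, and announce work in which it yields convex costs. We ask which costs can arise, and give a complete answer for finite state spaces.

Consider a risk-neutral DM and the following lotteries, where $|t|\le 1/2$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccc|}
\multicolumn{1}{c}{prize} & $-1$ & $0$ & \multicolumn{1}{c}{$1$}\\ \cline{2-4}
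$p_t$ & $\frac{1+t}{4}+\frac{t^2+t^4}{8}$ & $\frac{1-t}{2}$ & $\frac{1+t}{4}-\frac{t^2+t^4}{8}$\\ \cline{2-4}
\end{tabular}
\end{center}
Her menu consists of all acts that assign one of these lotteries to each state, and she may consume from it repeatedly. The best act gives $p_0$ in every state and teaches her nothing. We show that, for every finite state space and every full-support prior, the consumption she must forgo to produce an experiment is \emph{exactly one half of its mutual information}. She has no cognitive costs, and her menu makes no reference to beliefs. Yet she solves the Shannon rational inattention problem.

\subsubsection*{Behavioral Characterization}

We say that a cost has a \textbf{Forgone Consumption (FC)} representation if some fixed menu generates it in this way at all priors. Theorem~\ref{thm:rep} characterizes FC by three axioms. Two are familiar: more information costs more, and learning in stages saves nothing. The third, \emph{Free Information}, says that the DM would never pay to avoid seeing a free signal. Given the first two, it is equivalent to concavity of the cost in the prior.

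\subsubsection*{A Curvature Test}

Most applications measure cost by the expected increase in a convex function of beliefs. Theorem~\ref{thm:ups} reduces FC in this class to a test on the second derivative. Mutual information, neighborhood-based costs and Total Information pass. The quadratic cost fails. Every cost in the class that passes, and does not allow two states to be separated for free, lies between multiples of mutual information and Total Information (Proposition~\ref{prop:bounds}).

\subsubsection*{Mixture Aversion and Shannon Entropy}

The main axiom of \citet{jl} is Mixture Aversion. If the DM can buy information tomorrow, this axiom becomes a restriction on her information cost. Theorem~\ref{thm:shannon} shows that the restriction is severe. Among generalized entropies $\int\varphi(\text{density})$ with $\varphi$ strictly convex, it leaves only Shannon's. Under every other one, a free signal makes the DM strictly worse off in some problem with two actions.

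\medskip
Section~\ref{sec:model} defines FC. Section~\ref{sec:axioms} characterizes it. Section~\ref{sec:ups} treats posterior separable costs and Shannon entropy. Section~\ref{sec:concl} discusses the scope of the results, and the proofs are in Appendix~\ref{app}.

\subsection{Related Literature}

The closest work derives \textbf{information costs from sequential sampling} \citep{ms,hw23,bz,ll}. \citet{bz} show that our first two axioms characterize the costs obtained by sequentially minimizing a direct cost that may depend arbitrarily on beliefs. When the direct cost is instead a fixed fee per experiment, they find that, under regularity conditions, the only uniformly posterior separable outcome is the two-state Wald cost. \citet{dmr} establish a related conflict between posterior separability and prior independence. We keep the technology independent of beliefs, but the DM pays through the realized prize, so her expected payment can vary with the state. This admits mutual information with any number of states, and we identify everything else it admits. The random-walk construction in Lemma~\ref{lem:upper} adapts the incremental learning used in this literature. That a minimized expected payment is concave in the prior is elementary, and we claim only the converse.

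On \textbf{foundations of Shannon cost}, \citet{cdl} characterize it by invariance under compression of states. Theorem~\ref{thm:shannon} assumes a separable entropy and replaces invariance by the sign of the value of information. The formula that writes mutual information as a minimum of expected Kullback--Leibler divergences is classical; see \citet{ssm} and \citet{bdp} for its use in economics. It gives the lower bound in Proposition~\ref{prop:smooth}, whose constant is the reciprocal of the capacity per unit cost of \citet{verdu}.

The principle that \textbf{free information cannot hurt} goes back at least to \citet{good}, and \citet{wakker} uses it to separate expected utility from its alternatives. It is known to hold under Shannon cost; see, for example, \citet{clh}. Theorem~\ref{thm:shannon} is a converse.

Finally, Theorem~\ref{thm:ups} identifies the value functions for which conditionally independent signals are always \textbf{informational substitutes}, a notion studied by \citet{cw}. For the different family of mutual $f$-informations, \citet{ag} obtain a sufficient condition for subadditivity from the concavity of a generalized variance, an idea close to our curvature test.

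\section{Model}\label{sec:model}

As in \citet{jl}, prizes are real numbers, $\Omega$ has $N\ge2$ states, and an act $f$ assigns a finitely supported lottery $f(\cdot\mid\omega)$ to each state. Fix a strictly increasing utility $u:\R\to\R$ that is unbounded below, with $u(0)=0$. Every strictly increasing concave utility is unbounded below.

\textbf{Notation}: Products and ratios of vectors in $\R^N$ are taken coordinatewise, $m\cdot v$ is the inner product, $\|v\|$ is the maximum norm, and $|m|=\sum_\omega m_\omega$. For an act $f$, let $f_x=(f(x\mid\omega))_\omega$ and $u_f=\sum_xu(x)f_x\in\R^N$. The act that pays $0$ for sure is $\delta_0$. An \emph{experiment} is a finite family $P=(P_s)$ of likelihood vectors that sum to $\one$, each strictly positive or zero. Zero vectors are ignored in sums. An act is \emph{regular} if $(f_x)$ is an experiment. Running $P$ and $Q$ independently given the state yields $P\otimes Q$.

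Beliefs have full support. \emph{Every function of beliefs is extended to $\R^N_{++}$ by homogeneity of degree one.} Thus $\sum_sG(\mu P_s)$ is the expectation of $G$ at the posterior when $P$ is run at prior $\mu$, and $G$ is concave if and only if it is superadditive. A \emph{cost} is a function $C(\mu,P)\in[0,\infty)$.

\subsection{Forgone Consumption Representation}

A \emph{menu} is a nonempty set $A$ of acts such that $\bar u(\omega)=\sup_{f\in A}u_f(\omega)$ is finite in each state. The \emph{loss} from consuming $f$ is $\ell_f=\bar u-u_f\ge0$.

A \emph{plan} $\sigma$ is a finite tree. At each nonterminal node the DM either consumes an act from $A$ and observes its prize, or randomizes independently of the state. Draws are independent given the state. At each leaf she makes a report. The plan \emph{produces} $P$ if report $s$ has likelihood vector $P_s$. Let $r(\sigma)\in\R^N_+$ list the expected sum of losses in each state, and put
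\[
C_A(\mu,P)=\inf\{\mu\cdot r(\sigma):\sigma\text{ produces }P\}.
\]

\begin{defn}
A cost $C$ admits a \textbf{Forgone Consumption (FC)} representation if there is a menu $A$ with $C(\mu,P)=C_A(\mu,P)$ for all $\mu$ and $P$.
\end{defn}

Every menu we construct contains an uninformative act that is best in all states. The cost is then the utility lost by departing from that act in order to learn.

\subsection{Costly Learning in the Future Problem}

A \emph{decision problem} is a finite family $D=(d_b)_{b\in B}$ of payoff vectors in $\R^N$. Its value under the cost $C$ is
\[
W(\mu,D)=\sup_P\Big\{\sum_s\max_{b\in B}d_b\cdot(\mu P_s)-C(\mu,P)\Big\}.
\]
If $C=C_A$ and $\bar u=0$, this is the value of an expected utility maximizer who consumes from $A$ for as long as she likes and then chooses from $D$.

A DM who consumes a regular act $f$ today and faces $D$ tomorrow, with weight $\beta>0$, has utility
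\[
U(f)=\mu\cdot u_f+\beta\sum_xW(\mu f_x,D).
\]
She is \emph{mixture averse} in the sense of \citet{jl} if $U(f)=U(f')$ implies $U(af+(1-a)f')\le U(f)$ for all $a\in[0,1]$.

\begin{prop}\label{prop:ma}
The DM is mixture averse if and only if $W(\cdot,D)$ is convex, that is, if and only if no free signal at any prior lowers her expected value in $D$.
\end{prop}

\section{Axioms and Representation Theorem}\label{sec:axioms}

\begin{ax}[Basic Axioms]\label{ax:basic}
If $P$ is uninformative, then $C(\mu,P)=0$. If $Q$ is a garbling of $P$, then $C(\mu,Q)\le C(\mu,P)$.
\end{ax}

\subsection{Learning in Stages}

The DM can run $P$ and, after signal $s$, run $Q^s$. The next axiom, from \citet{bz}, says that the cost already reflects this possibility.

\begin{ax}[Sequential Subadditivity]\label{ax:seq}
If $R=(P_sQ^s_t)_{s,t}$, then $C(\mu,R)\le C(\mu,P)+\sum_sC(\mu P_s,Q^s)$.
\end{ax}

\subsection{Free Information}

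Suppose that today's prize $x$ is drawn from an experiment $Q$ and may affect tomorrow's payoffs, which are $D^x=(d^x_b)_{b\in B}$. A DM who sees $x$ faces $D^x$ with an updated belief. A DM who does not see it faces the average problem $\bar D$, where $\bar d_b=\sum_xQ_xd^x_b$.

\begin{ax}[Free Information]\label{ax:free}
For all $\mu$, $Q$ and $(D^x)$, we have $\sum_xW(\mu Q_x,D^x)\ge W(\mu,\bar D)$.
\end{ax}

The usual argument for this inequality is that the DM can ignore what she sees. It fails when costs depend on beliefs, because seeing $x$ changes the price of every later experiment.

\subsection{Representation Theorem}

\begin{thm}\label{thm:rep}
For any cost $C$, the following are equivalent.
\begin{enumerate}
\item $C$ satisfies Axioms~\ref{ax:basic}, \ref{ax:seq} and \ref{ax:free}.
\item $C$ satisfies Axioms~\ref{ax:basic} and \ref{ax:seq}, and $C(\cdot,P)$ is concave for every $P$.
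\item $C$ admits an FC representation.
\end{enumerate}
In that case $C$ is represented by the menu
\[
A_C=\{f\text{ regular}:\ -m\cdot u_f\ge C(m,f)\text{ for all }m\in\R^N_{++}\}.
\]
\end{thm}

Thus a DM whose cost satisfies the first two axioms either behaves as an ordinary expected utility maximizer with a hidden menu, or would sometimes pay not to see her own prize.

\subsubsection*{Identification}

The menu is not unique, but $A_C$ is the largest representing menu of regular acts with $\bar u=0$, since consuming $f$ once is a plan. The incidence of the cost across states is identified. If $C(\cdot,P)$ is differentiable at $\mu$, then $r(\sigma_n)\to\nabla C(\mu,P)$ along every minimizing sequence of plans, in every representation. Indeed, the sequence is bounded, and each limit point $r$ satisfies $r\cdot m\ge C(m,P)$ for all $m$, with equality at $\mu$.

\section{Posterior Separable Costs}\label{sec:ups}

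Let $\Phi$ be any finite convex function of full-support beliefs. The \emph{uniformly posterior separable} cost \citep{cdl} with potential $\Phi$ is
\[
C_\Phi(\mu,P)=\sum_s\Phi(\mu P_s)-\Phi(\mu).
\]
It satisfies Axiom~\ref{ax:basic}, and it satisfies Axiom~\ref{ax:seq} with equality. Mutual information, denoted by $I$, has potential $\sum_\omega p_\omega\log p_\omega$.

\subsection{The Curvature Test}

When $\Phi$ is twice differentiable, define
\[
K(m,v)=\frac{d^2}{dh^2}\Phi\big(m(\one+hv)\big)\Big|_{h=0}=\sum_{i,j}m_iv_i\,m_jv_j\,\partial_i\partial_j\Phi(m).
\]
The weak binary experiment $B_{hv}=\big(\frac{\one+hv}2,\frac{\one-hv}2\big)$ costs $\frac12h^2K(m,v)+o(h^2)$.

\begin{thm}\label{thm:ups}
For any convex $\Phi$, the following are equivalent.
\begin{enumerate}
\item $C_\Phi$ admits an FC representation.
\item $C_\Phi$ admits an FC representation that uses only the prizes $-1$, $0$ and $1$.
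\item $C_\Phi(\mu,P\otimes Q)\le C_\Phi(\mu,P)+C_\Phi(\mu,Q)$ for all $\mu$, $P$ and $Q$.
\item $\Phi$ is twice continuously differentiable and $K(\cdot,v)$ is concave for every $v\in\R^N$.
\end{enumerate}
\end{thm}

The test is easy to apply. In the table, $p$ is a belief, the weights $\gamma$ are nonnegative, and $\|p\|_q=(\sum_\omega p_\omega^q)^{1/q}$.
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llc}
Cost & $K(p,v)$ & FC\\ \hline
Mutual information & $\Var_p(v)=\min_c\sum_\omega p_\omega(v_\omega-c)^2$ & yes\\
Neighborhood-based Shannon cost & $\sum_k\gamma_k\min_c\sum_{\omega\in\Omega_k}p_\omega(v_\omega-c)^2$ & yes\\
Total Information, $\Phi=\sum\gamma_{ij}p_i\log(p_i/p_j)$ & $\sum_{i,j}\gamma_{ij}p_i(v_i-v_j)^2$ & yes\\
$\Phi=-\|p\|_q$, $0<q<1$ & $(1-q)\min_c\sum_\omega\|p\|_q^{1-q}p_\omega^q(v_\omega-c)^2$ & yes\\
Tsallis, $\Phi=\sum p_\omega^q$, $q>1$ & $q(q-1)\sum_\omega p_\omega^q(v_\omega-p\cdot v)^2$ & no
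\end{tabular}
\end{center}
The second, third and fourth potentials are from \citet{hw21}, \citet{bz} and \citet{arimoto}. The first four curvatures are sums and minima of concave functions. For the last, let $v$ be the indicator of state $1$ and keep the other states equally likely. Then $K$ is positive and $o(p_1)$ as $p_1\to0$, so it is not concave.

With two states, write $\phi(p)=\Phi(p,1-p)$. The test asks that $p^2(1-p)^2\phi''(p)$ be concave. For a nonzero cost this forces
\[
\frac{c}{p(1-p)}\le\phi''(p)\le\frac{c'}{p^2(1-p)^2}
\]
for some $c,c'>0$. The convexity anticipated by \citet{jl} therefore comes with sharp rates: the lower one is Shannon's and the upper one is Wald's. The same holds with more states. Say that \emph{separation is costly} if there is $c>0$ such that $C(\mu,P)\ge c$ whenever two states, each of probability at least $1/3$, have signal distributions at total variation distance at least $1/2$.

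\begin{prop}\label{prop:bounds}
If $C_\Phi$ admits an FC representation and separation is costly, there are $\kappa,\kappa'>0$ such that, for all $\mu$ and $P$,
\[
\kappa I(\mu,P)\le C_\Phi(\mu,P)\le\kappa'\sum_{i,j}\mu_i\KL\big(P(\cdot\mid i)\,\|\,P(\cdot\mid j)\big).
\]
\end{prop}

\subsection{Shannon Cost from Smooth Consumption}

Mutual information does not require a specially designed menu. Let $t\mapsto p_t$ be a $C^2$ curve of lotteries with a common finite support, along which expected utility is maximized at the interior point $t=0$. Put $\ell(t)=\E_{p_0}u-\E_{p_t}u$. Assume that $\ell''(0)>0$ and that the Fisher information $J=\sum_x\dot p_0(x)^2/p_0(x)$ is positive. Let $A_\varepsilon$ consist of all acts that assign to each state some $p_t$ with $|t|\le\varepsilon$.

\begin{prop}\label{prop:smooth}
Let $\kappa=\ell''(0)/J$. Then $\kappa_\varepsilon I\le C_{A_\varepsilon}\le\kappa I$, where $\kappa_\varepsilon$ does not depend on $N$ and tends to $\kappa$ as $\varepsilon\to0$. Moreover, $C_{A_\varepsilon}=\kappa I$ if and only if $\ell(t)\ge\kappa\KL(p_t\|p_0)$ for all $|t|\le\varepsilon$.
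\end{prop}

Small state-contingent departures from a smooth optimum therefore generate Shannon cost in the limit. The price of a unit of information is the curvature of expected utility divided by the Fisher information of the prize.

The example in the introduction has $J=1$ and $\kappa=1/2$, and it meets the condition for equality.\footnote{Let $k(t)=\sum_{n\ge1}t^{2n}/(2n(2n-1))$ be the divergence of $(\frac{1+t}2,\frac{1-t}2)$ from a fair coin. Since $k(1)=\log2<0.7$, we have $k(t)\le0.7t^2$ and $k(t)\le t^2/2+0.2t^4$. For $|t|\le1/2$, $\KL(p_t\|p_0)=k(t)+\frac{1+t}2k\big(\frac{2\ell(t)}{1+t}\big)\le t^2/2+0.2t^4+2.8\,\ell(t)^2\le2\ell(t)$, because $\ell(t)=(t^2+t^4)/4\le5t^2/16$.}

\subsection{Uniqueness of Shannon Entropy}

The usual way to generalize Shannon entropy is to replace $x\log x$ by another strictly convex $\varphi:(0,\infty)\to\R$. Let the state be a real variable, recorded on a \emph{grid} of $N$ cells of width $\lambda$. The integral of $\varphi$ of the density is
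\begin{equation}\label{eq:grid}
\Phi_{N,\lambda}(p)=\sum_{\omega=1}^N\lambda\,\varphi(p_\omega/\lambda).
\end{equation}
Width $\lambda=1$ gives the discrete generalized entropies.

\begin{thm}\label{thm:shannon}
For any strictly convex $\varphi:(0,\infty)\to\R$, the following are equivalent.
\begin{enumerate}
\item On every grid, the DM with potential \eqref{eq:grid} is mixture averse for every future problem with two actions.
\item On every grid, her cost admits an FC representation.
\item $\varphi(x)=\kappa x\log x+ax+a'$ for some $\kappa>0$ and $a,a'\in\R$, so that her cost is $\kappa I$.
\end{enumerate}
If statement 1 is required only for one width $\lambda$ and all $N$, then $\varphi$ is $C^2$ near $0$ and $x\varphi''(x)\to\kappa$ as $x\to0$, for some $\kappa\in(0,\infty)$.
\end{thm}

The last assertion has two consequences for discrete entropies. First, every Tsallis entropy other than Shannon's, $\varphi''(x)=x^{q-2}$ with $q\ne1$, makes free information harmful on some finite state space. Second, every discrete entropy that avoids this becomes Shannon's as states are refined. If each state is split into $n$ equally likely copies, the induced potential $\sum_\omega n\varphi(p_\omega/n)$ has terms whose second derivatives tend locally uniformly to $\kappa/p_\omega$, so the cost tends to $\kappa I$. At a single width, exact equality need not hold.\footnote{Take $\lambda=1$ and $\varphi(x)=x\log x-x^2/6$ on $(0,1]$. Then $K(p,v)=\sum_\omega(p_\omega-p_\omega^2/3)(v_\omega-p\cdot v)^2$. Its second derivative in a direction $e$ with $e\cdot\one=0$ is $-\frac23\|z-2sp\|_2^2-2s^2(1-\|p\|_2^2)\le0$, where $z=e(v-(p\cdot v)\one)$ and $s=z\cdot\one$. So this cost is FC for every $N$.}

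For an illustration, take $\varphi(x)=x^2$, $\lambda=1$, and four equally likely states. The DM wins $1$ if she correctly guesses whether the state is odd and loses $1$ otherwise. Her value is $3/4$, which she approaches by learning the parity at cost $1/4$. Now let a free signal move her belief to $(\frac38,\frac38,\frac18,\frac18)$ or $(\frac18,\frac18,\frac38,\frac38)$. It says nothing about parity, but it raises the cost of learning the parity to $5/16$. Her value falls to $11/16$.

\section{Conclusion}\label{sec:concl}

Forgone consumption gives a prior-independent foundation for mutual information and for several of its leading alternatives. Within the class of costs that are monotone and sequentially subadditive, the only obstacle to such a foundation is aversion to free information. Within the class of separable entropies of a density, avoiding that obstacle forces Shannon's formula.

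The representations concern finite state spaces and experiments that rule out no state, and there is no discounting between rounds of learning. Menus are generally infinite, and the infimum defining $C_A$ need not be attained. The construction for Theorem~\ref{thm:rep} uses rare large losses, whereas those in Section~\ref{sec:ups} use a fixed finite set of prizes. We do not characterize the costs generated by finite menus.

\begin{thebibliography}{99}\small
\bibitem[Abin and Gohari(2026)]{ag} Abin, H. and A. Gohari (2026). On the subadditivity of mutual $f$-information. arXiv:2610.21231.
\bibitem[Arimoto(1971)]{arimoto} Arimoto, S. (1971). Information-theoretical considerations on estimation problems. \emph{Information and Control}.
\bibitem[Bloedel et al.(2025)]{bdp} Bloedel, A. W., T. Denti, and L. Pomatto (2025). Modeling information acquisition: divergences, duality, and discrete choice. arXiv:2510.03482.
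\bibitem[Bloedel and Zhong(2025)]{bz} Bloedel, A. W. and W. Zhong (2025). The cost of optimally acquired information. arXiv:2511.05466.
\bibitem[Caplin et al.(2022)]{cdl} Caplin, A., M. Dean, and J. Leahy (2022). Rationally inattentive behavior: characterizing and generalizing Shannon entropy. \emph{Journal of Political Economy}.
\bibitem[Chen et al.(2026)]{clh} Chen, K., T. Lin, and J. Huang (2026). Does AI help or harm? Endogenous information acquisition with AI advice. arXiv:2609.35137.
\bibitem[Chen and Waggoner(2017)]{cw} Chen, Y. and B. Waggoner (2017). Informational substitutes. arXiv:1703.08636.
\bibitem[Denti et al.(2022)]{dmr} Denti, T., M. Marinacci, and A. Rustichini (2022). Experimental cost of information. \emph{American Economic Review}.
\bibitem[Good(1967)]{good} Good, I. J. (1967). On the principle of total evidence. \emph{British Journal for the Philosophy of Science}.
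\bibitem[H\'ebert and Woodford(2021)]{hw21} H\'ebert, B. and M. Woodford (2021). Neighborhood-based information costs. \emph{American Economic Review}.
\bibitem[H\'ebert and Woodford(2023)]{hw23} H\'ebert, B. and M. Woodford (2023). Rational inattention when decisions take time. \emph{Journal of Economic Theory}.
\bibitem[Jiang and Lim(2026)]{jl} Jiang, X. and X. Z. Lim (2026). Informative consumption. arXiv preprint, June 2026.
\bibitem[Li and Liu(2026)]{ll} Li, Z. and T. Liu (2026). Ranking experiments under sequential sampling. arXiv:2608.19897.
\bibitem[Ma et al.(2005)]{mtw} Ma, X.-N., N. S. Trudinger, and X.-J. Wang (2005). Regularity of potential functions of the optimal transportation problem. \emph{Archive for Rational Mechanics and Analysis}.
\bibitem[Morris and Strack(2019)]{ms} Morris, S. and P. Strack (2019). The Wald problem and the relation of sequential sampling and ex-ante information costs. Working paper.
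\bibitem[Rockafellar(1970)]{rock} Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.
\bibitem[Sims(2003)]{sims} Sims, C. A. (2003). Implications of rational inattention. \emph{Journal of Monetary Economics}.
\bibitem[Steiner et al.(2017)]{ssm} Steiner, J., C. Stewart, and F. Mat\v{e}jka (2017). Rational inattention dynamics: inertia and delay in decision-making. \emph{Econometrica}.
\bibitem[Verd\'u(1990)]{verdu} Verd\'u, S. (1990). On channel capacity per unit cost. \emph{IEEE Transactions on Information Theory}.
\bibitem[Wakker(1988)]{wakker} Wakker, P. (1988). Nonexpected utility as aversion of information. \emph{Journal of Behavioral Decision Making}.
\end{thebibliography}

\appendix
\section{Appendix: Proofs}\label{app}

We use two standard facts.
\begin{enumerate}
\item[(F1)] A nonnegative, concave, homogeneous function $G$ on $\R^N_{++}$ is nondecreasing. At each $\nu$ it has a \emph{supporting vector} $\gamma\ge0$: $G(m)\le\gamma\cdot m$ for all $m$, with equality at $\nu$.
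\item[(F2)] Consider a sequence of finite convex functions on an open convex set. If it has finite limits on a dense subset, it converges locally uniformly to a finite convex function. If it is pointwise bounded, a subsequence does so \citep[Theorems 10.8 and 10.9]{rock}.
\end{enumerate}
Let $\mathcal E_B$ be the convex set of experiments with signals in $B$. Under Axiom~\ref{ax:basic}, merging the signals that lead to the same action gives
\begin{equation}\label{eq:W}
W(m,D)=\sup_{P\in\mathcal E_B}\Big\{\sum_bd_b\cdot(mP_b)-C(m,P)\Big\}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:ma}}

Write $W=W(\cdot,D)$. If $W$ is convex, so is $U$, and mixture aversion follows.

Otherwise there are $m_1,m_2$ with $\eta=W(m_1+m_2)-W(m_1)-W(m_2)>0$. By scaling, assume $m_i<\mu$ in every coordinate. Let $f^i$ pay $0$ with likelihood $m_i/\mu$, and otherwise pay a draw from a state-independent lottery $p^i$. Take $p^1$ on the negative odd integers and $p^2$ on the negative even integers. Then
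\[
U(f^i)=|\mu-m_i|\,\E_{p^i}u+\beta\big[W(m_i)+W(\mu-m_i)\big].
\]
Each $\E_{p^i}u$ can be any sufficiently low number, so we can arrange $U(f^1)=U(f^2)$. The equal mixture has utility $U(f^1)+\beta\eta/2$, which violates mixture aversion. \qed

\subsection{Proof of Theorem \ref{thm:rep}}

\subsubsection*{Step 1: Statements 1 and 2 are equivalent}

Assume Axioms~\ref{ax:basic} and \ref{ax:seq}. Given $\mu$ and $Q$, write $m_x=\mu Q_x$. Concavity of $C(\cdot,P)$ is equivalent to
\begin{equation}\label{eq:super}
\sum_xC(m_x,P)\le C(\mu,P)\quad\text{for all }\mu\text{ and }Q.
\end{equation}
Note also that $\bar d_b\cdot(\mu P_b)=\sum_xd^x_b\cdot(m_xP_b)$. If \eqref{eq:super} holds, using the same $P$ in \eqref{eq:W} after every $x$ gives Axiom~\ref{ax:free}.

Conversely, $C(m,\cdot)$ is convex on $\mathcal E_B$, because $aP+(1-a)P'$ is a garbling of a coin toss followed by $P$ or $P'$. Fix $P$ and let $B$ be its set of nonzero signals. Then $P$ is in the relative interior of $\mathcal E_B$, so $C(m_x,\cdot)$ has a subgradient $(\gamma^x_b)_b$ at $P$. Set $d^x_b=\gamma^x_b/m_x$. By \eqref{eq:W},
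\[
W(m_x,D^x)=\sum_b\gamma^x_b\cdot P_b-C(m_x,P),\qquad
W(\mu,\bar D)\ge\sum_{x,b}\gamma^x_b\cdot P_b-C(\mu,P).
\]
Axiom~\ref{ax:free} now gives \eqref{eq:super}.

\subsubsection*{Step 2: Statement 3 implies statement 2}

Randomization is free, which gives Axiom~\ref{ax:basic}. If $\sigma$ produces $P$ and $\sigma^s$ produces $Q^s$, their concatenation produces $(P_sQ^s_t)$ with loss vector $r(\sigma)+\sum_sP_s\,r(\sigma^s)$. This gives Axiom~\ref{ax:seq}. Finally, the set of plans that produce $P$ does not depend on the prior, so $C_A(\cdot,P)$ is an infimum of linear functions.

\subsubsection*{Step 3: A lower bound for all plans}

\begin{lem}\label{lem:lower}
Let $C$ satisfy Axioms~\ref{ax:basic} and \ref{ax:seq}. If every $f\in A$ is regular and $m\cdot\ell_f\ge C(m,f)$ for all $m$, then $C_A\ge C$.
\end{lem}
\begin{proof}
Let $R^\sigma$ be the experiment that reveals the leaf of $\sigma$. We show $C(m,R^\sigma)\le m\cdot r(\sigma)$ for all $m$, by induction on depth. At depth zero both sides vanish. If $\sigma$ consumes $f$ and continues with $\sigma^x$, then
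\[
C(m,R^\sigma)\le C(m,f)+\sum_xC(mf_x,R^{\sigma^x})\le m\cdot\ell_f+\sum_x(mf_x)\cdot r(\sigma^x)=m\cdot r(\sigma).
\]
A randomization is handled in the same way, with zero cost and zero loss. The report is a garbling of $R^\sigma$.
\end{proof}

Assume statement 2. The menu $A_C$ contains $\delta_0$, and $u_f\le0$ on $A_C$ because $C\ge0$. Hence $\ell_f=-u_f$, and Lemma~\ref{lem:lower} gives $C_{A_C}\ge C$.

\subsubsection*{Step 4: Attaining the bound}

Fix $\mu$, $P$ and $\varepsilon>0$. Let $\gamma$ support $C(\cdot,P)$ at $\mu$, and put $r=\gamma+\varepsilon\one$. We construct an act with loss $r$ that reveals the signal of $P$ and almost nothing else.

Choose distinct prizes $x_s>0$. For large $M$, choose distinct prizes $y_s$ with $u(y_s)\le-M$. Define the positive vectors
\[
w^+=\sum_su(x_s)P_s,\qquad w^-=-\sum_su(y_s)P_s,\qquad\pi=\frac{r+w^+}{w^++w^-}.
\]
Then $\pi\to0$ as $M\to\infty$. Let $f_{x_s}=(\one-\pi)P_s$ and $f_{y_s}=\pi P_s$. This is a regular act with $u_f=-r$. As an experiment it is $P\otimes(\pi,\one-\pi)$.

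The ratio of any two coordinates of $w^++w^-$ is at most the largest likelihood ratio in $P$. So, with $\eta=2\|\pi\|$, the vector $z=\pi/\eta$ lies in a box $[c,1/2]^N$, where $c>0$ does not depend on $M$. Let $Z$ be the independent product of the binary experiments $(z',\one-z')$ over the vertices $z'$ of this box. Since $z$ is a convex combination of vertices, $(z,\one-z)$ is a garbling of $Z$. Hence $(\pi,\one-\pi)$ is a garbling of the experiment that runs $Z$ with probability $\eta$ and otherwise does nothing. By the axioms and (F1),
\[
C\big(m,(\pi,\one-\pi)\big)\le\eta\,C(m,Z)\le\eta c'|m|,
\]
where $c'$ depends on neither $m$ nor $M$. For large $M$, Axiom~\ref{ax:seq} then gives
\[
C(m,f)\le\gamma\cdot m+\eta c'|m|\le r\cdot m\quad\text{for all }m.
\]
Thus $f\in A_C$. Consuming it once and reporting $s$ produces $P$, with expected loss $C(\mu,P)+\varepsilon$. \qed

\subsection{Proof of Theorem \ref{thm:ups}}

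Since $C_\Phi(\mu,Q\otimes P)=C_\Phi(\mu,Q)+\sum_xC_\Phi(\mu Q_x,P)$, statement 3 is \eqref{eq:super}. So statements 1 and 3 are equivalent by Theorem~\ref{thm:rep}. Clearly 2 implies 1. We show that 1 implies 4 and that 4 implies 2.

\subsubsection*{Step 1: FC implies smoothness and concave curvature}

Let $\eta_n$ be smooth, compactly supported probability densities on $\R^N_{++}$ whose supports shrink to $\one$. Put $\Phi_n(m)=\int\Phi(mz)\eta_n(z)\,dz$. These functions are smooth, convex and homogeneous, and they converge locally uniformly to $\Phi$. By Theorem~\ref{thm:rep},
\[
C_{\Phi_n}(m,P)=\int C_\Phi(mz,P)\,\eta_n(z)\,dz
\]
is concave in $m$. So the curvature $K_n(m,v)=\lim_{h\to0}2h^{-2}C_{\Phi_n}(m,B_{hv})$ of $\Phi_n$ is nonnegative, concave and homogeneous in $m$.

Fix $v$ and a smooth probability density $\chi$ with compact support in $\R^N_{++}$. Integration by parts shows that
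\[
\int K_n(m,v)\chi(m)\,dm=\int\Phi_n(m)\sum_{i,j}v_iv_j\,\partial_i\partial_j(m_im_j\chi)\,dm
\]
is bounded in $n$. By (F1), $K_n(m,v)\le\|m/m'\|\,K_n(m',v)$ for all $m,m'$. Integrating over $m'$ against $\chi$ shows that $K_n(m,v)$ is bounded in $n$ for each $m$.

By (F2), along a subsequence, $K_n(\cdot,v)$ converges locally uniformly whenever $v$ is a coordinate vector or a sum of two coordinate vectors. By polarization, all second derivatives of $\Phi_n$ converge locally uniformly along it. As $\Phi_n\to\Phi$, it follows that $\Phi$ is $C^2$ and that $K=\lim K_n$ is concave in $m$.

\subsubsection*{Step 2: Building experiments from small steps}

\begin{lem}\label{lem:upper}
Let $\Phi$ be convex and $C^2$, and let $A$ be a menu. Let $\bar p$ be a lottery and $\zeta$ a function on its support with mean $0$ and variance $1$ under $\bar p$. Suppose that, uniformly on each compact set of pairs $(\nu,v)$ with $\nu$ a belief and $\nu\cdot v=0$, there is for all small $h>0$ an act $f\in A$ with the same prizes as $\bar p$ such that
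\begin{equation}\label{eq:local}
f_x=\bar p(x)\big(\one+h\zeta(x)v\big)+O(h^2),\qquad\nu\cdot\ell_f\le\tfrac12h^2K(\nu,v)+o(h^2).
\end{equation}
Then $C_A\le C_\Phi$.
\end{lem}
\begin{proof}
Call $(\mu,P)$ \emph{approximable} if there are plans $\sigma_n$ whose report likelihoods converge to $P$ and which satisfy $\limsup\mu\cdot r(\sigma_n)\le C_\Phi(\mu,P)$.

\emph{Binary experiments.} Uninformative experiments are free, so let $P$ have posteriors $\nu_0\ne\nu_1$. Put $e=\nu_1-\nu_0$ and $\nu_y=\nu_0+ye$. Then $\mu=\nu_{y^*}$ for some $y^*\in(0,1)$, and $\nu_y$ has full support for $y$ near $[0,1]$. Fix $T>0$. The plan keeps a counter $y$, initially $y^*$. For at most $T/h^2$ periods, while $y\in(0,1)$, it consumes the act in \eqref{eq:local} for $(\nu,v)=(\nu_y,e/\nu_y)$, and it adds $h\zeta(x)$ to $y$ after prize $x$. At the end it reports $1$ if $y\ge1$ and $0$ otherwise.

First evaluate this plan under the ideal law obtained by deleting the $O(h^2)$ term from $f_x$, keeping the same losses. Under this law $\nu_y$ is the Bayesian posterior, and $y$ is a random walk whose steps have mean $0$, variance $h^2$ and size $O(h)$. Its expected exit time from $(0,1)$ is at most $2/h^2$ for small $h$. So the final value $Y$ has mean $y^*$, and with probability $1-O(1/T)$ it lies outside $(0,1)$, within $O(h)$ of an endpoint. The report likelihoods are therefore $P+O(h)+O(1/T)$. By Taylor's formula, each step raises $\Phi(\nu_y)$ in expectation by $\frac12h^2K(\nu_y,e/\nu_y)+o(h^2)$, uniformly in $y$. Thus, as $h\to0$, the expected loss is at most
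\[
\E\,\Phi(\nu_Y)-\Phi(\mu)+o(1)=C_\Phi(\mu,P)+o(1)+O(1/T).
\]

In each state and after each history, the Kullback--Leibler divergence between the actual and ideal laws of the next prize is $O(h^4)$. By the chain rule and Pinsker's inequality, the laws of the whole history are within $O(h\sqrt T)$ in total variation. The total loss along any history is $O(T)$, because $0\le\ell_f(\omega)\le(\nu\cdot\ell_f)/\nu(\omega)=O(h^2)$. So the actual report likelihoods and expected loss differ from the ideal ones by $o(1)$. Let $h\to0$ and then $T\to\infty$. This shows that $(\mu,P)$ is approximable.

\emph{All experiments.} Any experiment can be run as a finite sequence of binary ones, by asking whether the signal is the first, then whether it is the second, and so on. The cost $C_\Phi$ adds up along this sequence. Concatenate the approximating plans. Their loss vectors are bounded because beliefs have full support, so the formula in Step 2 of the proof of Theorem~\ref{thm:rep} shows that every $(\mu,P)$ is approximable.

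\emph{Exact production.} View experiments as stochastic matrices with $N$ rows, and let $P$ have $k$ columns, all positive. For small $\eta>0$, let $P^\eta_s=(P_s-\frac\eta k\one)/(1-\eta)$. Let $Z^\eta$ report the state with probability $\eta$ and a uniformly drawn state otherwise. Then $R=P^\eta\otimes Z^\eta$ has rank $N$, and $P=RM$ for the strictly positive stochastic matrix $M$ with entries
\[
M_{(s,j),s'}=(1-\eta)1_{\{s=s'\}}+\eta/k.
\]
For a stochastic matrix $R'$ near $R$, set
\[
M'=M+R'^{\top}(R'R'^{\top})^{-1}(P-R'M).
\]
Then $R'M'=P$, the rows of $M'$ sum to one, and $M'\to M$ as $R'\to R$. So $P$ is a garbling of every $R'$ close enough to $R$. Since $(\mu,R)$ is approximable, $C_A(\mu,P)\le C_\Phi(\mu,R)$. As $\eta\to0$, the right side tends to $C_\Phi(\mu,P)$.
\end{proof}

\subsubsection*{Step 3: An expansion that is uniform over beliefs}

Assume statement 4. By (F1), $K(\cdot,v)$ is nondecreasing, so for some constant $\Lambda$,
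\begin{equation}\label{eq:Kbound}
0\le K(m,v)\le|m|\,K(\one,v)\le\Lambda|m|\,\|v\|^2.
\end{equation}
For $\|e\|\le1/2$, Taylor's formula gives
\begin{align}
\Phi(m(\one+e))-\Phi(m)-\nabla\Phi(m)\cdot(me)
&=\int_0^1(1-\tau)\,K\Big(m(\one+\tau e),\frac e{\one+\tau e}\Big)d\tau\notag\\
&=\tfrac12K(m,e)+O\big(|m|\,\|e\|^3\big).\label{eq:taylor}
\end{align}
The last constant is uniform over all $m\in\R^N_{++}$. Indeed, the first argument of $K$ in the integral lies between $(1-\|e\|)m$ and $(1+\|e\|)m$, the second is $e+O(\|e\|^2)$, and $K(m,\cdot)$ is a quadratic form bounded by \eqref{eq:Kbound}.

\subsubsection*{Step 4: The three-prize menu}

Let $A$ be the set of acts in $A_{C_\Phi}$ with prizes in $\{-1,0,1\}$. It contains $\delta_0$, so $\ell_f=-u_f$, and Lemma~\ref{lem:lower} gives $C_A\ge C_\Phi$. It remains to verify \eqref{eq:local}.

Let $\theta\in(0,1)$ solve $\theta u(1)+(1-\theta)u(-1)=0$, and put $\Delta=u(1)-u(-1)$. Given $(\nu,v)$, let $\gamma$ support $K(\cdot,v)$ at $\nu$. It is bounded on compact sets of pairs, since $0\le\gamma_\omega\le K(\nu,v)/\nu_\omega$. Put $r=\frac12h^2\gamma+h^{5/2}\one$ and
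\[
f_{-1}=(1-\theta)\frac{\one+hv}2+\frac r\Delta,\qquad f_0=\frac{\one-hv}2,\qquad f_1=\theta\,\frac{\one+hv}2-\frac r\Delta.
\]
For small $h$ this is a regular act with $u_f=-r$. It satisfies \eqref{eq:local} with $\bar p=(\frac{1-\theta}2,\frac12,\frac\theta2)$ and $\zeta=(1,-1,1)$.

To see that $f\in A$, write $f_x=\bar p(x)(\one+e_x)$. Then $\sum_x\bar p(x)e_x=0$ and $e_x=\pm hv+O(h^2)$. By \eqref{eq:taylor}, for all small $h$ and simultaneously for all $m$,
\[
C_\Phi(m,f)=\tfrac12h^2K(m,v)+O(h^3)|m|\le m\cdot r.
\]
Lemma~\ref{lem:upper} now gives $C_A\le C_\Phi$. \qed

\subsection{Proof of Proposition \ref{prop:bounds}}

If the curvature of one potential is everywhere at least that of another, their difference is convex and their costs are ordered. So it suffices to bound $K$.

By homogeneity of $\Phi$, $K(p,v)=K(p,v-v_i\one)$ for each $i$. Apply \eqref{eq:Kbound} and average over $i$ with weights $p_i$. This gives $K(p,v)\le\Lambda\sum_{i,j}p_i(v_i-v_j)^2$, which is the upper bound.

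Next let $\nu_i,\nu_j\ge1/3$ and $\delta=|v_i-v_j|>0$. By Chebyshev's inequality, $n=\lceil16/(h\delta)^2\rceil$ copies of $B_{hv}$ distinguish $i$ from $j$ with both error probabilities at most $1/4$. Costly separation and statement 3 of Theorem~\ref{thm:ups} give $c\le n\,C_\Phi(\nu,B_{hv})$. Letting $h\to0$ yields $K(\nu,v)\ge c(v_i-v_j)^2/8$.

For an arbitrary belief $p$, let $m^{ij}=\frac1N\min(p_i,p_j)\one_{\{i,j\}}+\varepsilon\one$. For small $\varepsilon>0$ we have $\sum_{i<j}m^{ij}\le p$, and $m^{ij}/|m^{ij}|$ puts probability at least $1/3$ on each of $i$ and $j$. By superadditivity and (F1),
\[
K(p,v)\ge\sum_{i<j}K(m^{ij},v)\ge\frac c{4N}\sum_{i<j}p_ip_j(v_i-v_j)^2=\frac c{4N}\Var_p(v).
\]
This is the lower bound. \qed

\subsection{Proof of Proposition \ref{prop:smooth}}

Let $\kappa_\varepsilon$ be the largest constant with $\ell(t)\ge\kappa_\varepsilon\KL(p_t\|p_0)$ for $|t|\le\varepsilon$. Since $\ell(t)=\frac12\ell''(0)t^2+o(t^2)$ and $\KL(p_t\|p_0)=\frac12Jt^2+o(t^2)$, we have $\kappa_\varepsilon\to\kappa$. If $f$ assigns $p_{t_\omega}$ to state $\omega$, the variational formula for mutual information gives
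\[
\kappa_\varepsilon I(\mu,f)\le\kappa_\varepsilon\sum_\omega\mu_\omega\KL(p_{t_\omega}\|p_0)\le\mu\cdot\ell_f.
\]
Lemma~\ref{lem:lower} yields the lower bound. For the upper bound, take $t_\omega=hv_\omega/\sqrt J$, $\bar p=p_0$ and $\zeta=\dot p_0/(p_0\sqrt J)$. When $\nu\cdot v=0$, the expected loss is $\frac12\kappa h^2\Var_\nu(v)+o(h^2)$, so Lemma~\ref{lem:upper} applies.

The two bounds show that the stated condition suffices for $C_{A_\varepsilon}=\kappa I$. Conversely, suppose this equality holds. Let $f$ give $p_t$ in one state, of probability $\eta$, and $p_0$ elsewhere. Consuming $f$ once shows that
\[
\eta\,\ell(t)\ge\kappa I(\mu,f)\ge\kappa\eta\KL\big(p_t\,\|\,\eta p_t+(1-\eta)p_0\big).
\]
Divide by $\eta$ and let $\eta\to0$. \qed

\subsection{Proof of Theorem \ref{thm:shannon}}

Statement 3 implies statement 2 by Theorem~\ref{thm:ups}. Statement 2 implies statement 1 by Theorem~\ref{thm:rep} and Proposition~\ref{prop:ma}.

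In Steps 1 to 5 we fix $\lambda$, put $L=1/(4\lambda)$, and assume statement 1 only for this width. By Proposition~\ref{prop:ma} and \eqref{eq:W}, for all $N$ and all $d_1,d_2\in\R^N$, the function
\begin{equation}\label{eq:two}
W(m)=\Phi(m)+\sup_{m_1+m_2=m}\ \sum_{i=1}^2\big[d_i\cdot m_i-\Phi(m_i)\big]
\end{equation}
is convex. Here $\Phi=\Phi_{N,\lambda}$, each $m_i$ is strictly positive or zero, and $\Phi(0)=0$.

\subsubsection*{Step 1: A one-dimensional consequence}

For $t\in\R$ and $x>0$, define
\[
\psi_t(x)=\inf_{|z|<x}\Big\{\frac{\varphi(x+z)+\varphi(x-z)}2-tz\Big\}.
\]
This function is finite and convex. We claim that $F_t=\varphi-\psi_t$ is convex on $(0,L)$.

Take $N=5$ and $d_1=-d_2=t(1,-1,1,-1,0)$. For $x,x'\in(0,L)$, consider the prior with densities $(x,x,x',x',y)$, where $y>0$ makes the total probability one. The objective in \eqref{eq:two} is concave. It is unchanged if we exchange $m_1$ with $m_2$ and at the same time swap cells $1,2$ and cells $3,4$. We may therefore restrict attention to pairs fixed by this symmetry. Both actions then have probability $1/2$, and the posterior densities are
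\[
(x\pm z,\ x\mp z,\ x'\pm z',\ x'\mp z',\ y).
\]
Substitution gives $W=2\lambda[F_t(x)+F_t(x')]$. Apply convexity of $W$ to this prior and the one with $x$ and $x'$ exchanged. It follows that $F_t$ is midpoint convex. Being continuous, it is convex.

\subsubsection*{Step 2: Raising the slope of $\varphi$ is a convex operation}

Fix $0<L'<L''<L$ and $0<\delta\le\varphi'_+(L'')-\varphi'_-(L')$, where $\varphi'_\pm$ are the one-sided derivatives. For $x\in(0,L')$, let $T_\delta(x)$ be the point at which $\varphi'_-(x)+\delta$ is a subgradient of $\varphi$. It exists, lies in $[x,L'']$, and is unique by strict convexity. We claim that $T_\delta$ is convex and that $T_\delta(0+)=0$.

Take $x_1,x_2\in(0,L')$ and let $y_i=\varphi'_-(x_i)$. Put $t=(y_1-y_2)/2$, and write $\bar x$, $\bar y$ and $\bar x'$ for the averages of the $x_i$, the $y_i$ and the $T_\delta(x_i)$. Adding the subgradient inequalities at $x_1$ and $x_2$ gives
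\[
\frac{\varphi(x+z)+\varphi(x-z)}2-tz\ \ge\ \bar yx+\frac12\sum_{i=1}^2\big[\varphi(x_i)-y_ix_i\big],
\]
with equality at $x=\bar x$ and $z=(x_1-x_2)/2$. So $\bar y$ is a subgradient of $\psi_t$ at $\bar x$. Adding $\delta$ to both $y_i$ leaves $t$ unchanged, so in the same way $\bar y+\delta$ is a subgradient of $\psi_t$ at $\bar x'$. Since $\bar x\le\bar x'<L$ and $\varphi-\psi_t$ is convex on $(0,L)$,
\[
\varphi'_+(\bar x')-\varphi'_-(\bar x)\ge\delta.
\]
By strict convexity this means $T_\delta(\bar x)\le\bar x'$. Thus $T_\delta$ is midpoint convex and bounded, hence convex.

If $\varphi'_-(0+)=-\infty$, then $T_\delta(0+)=0$ by definition. Otherwise $\varphi$ extends continuously to $0$, and every sufficiently low number is a subgradient there. Repeat the argument with $x_2=0$, $T_\delta(0):=0$, and $y_2$ so low that $y_2+\delta$ is a subgradient at $0$. By continuity, allowing $|z|=x$ does not change $\psi_t$. We obtain $T_\delta(x_1/2)\le T_\delta(x_1)/2$, so again $T_\delta(0+)=0$.

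\subsubsection*{Step 3: Smoothness}

The function $g_\delta(x)=(T_\delta(x)-x)/\delta$ is nonnegative and convex on $(0,L')$, and $g_\delta(0+)=0$. Hence $g_\delta(x)/x$ is nondecreasing.

If $\varphi$ had a kink at some $x_0<L'$, then $g_\delta(x_0)=0$ for small $\delta$. Then $g_\delta$ would vanish on $(0,x_0)$, and every point of that interval would be a kink. This is impossible. As $L'$ is arbitrary, $\varphi$ is $C^1$ on $(0,L)$.

Let $X$ be the inverse of $\varphi'$ on that interval. It is continuous and strictly increasing, and
\[
g_\delta(X(y))=\frac{X(y+\delta)-X(y)}\delta.
\]
A monotone function is differentiable almost everywhere, so $g_\delta$ has a finite limit on a dense set as $\delta\downarrow0$. By (F2), it converges everywhere to a finite convex function $g$, and $g(x)/x$ is nondecreasing. Thus $X$ has the continuous right derivative $g\circ X$, and so it is $C^1$. If $g(x_0)=0$, then $g$ would vanish on $(0,x_0)$ and $X$ would be constant on an interval. Hence $g>0$. We conclude that, on $(0,L)$,
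\begin{equation}\label{eq:g}
\varphi\text{ is }C^2,\qquad\varphi''=1/g,\qquad g(x)/x\text{ is nondecreasing}.
\end{equation}

\subsubsection*{Step 4: An inequality for inverse Hessians}

Let $H(m)[\cdot]$ be the Hessian quadratic form of the homogeneous function $\Phi$. Consider a belief $p$ whose densities all lie below $L$. The kernel of $H(p)$ is spanned by $p$, and
\[
H(p)[e]=\sum_\omega\frac{e_\omega^2}{\lambda g(p_\omega/\lambda)}\quad\text{when }e\cdot\one=0.
\]
For $\xi$ with $\xi\cdot p=0$, define
\begin{equation}\label{eq:S}
S(p,\xi)=\max_{e\in\R^N}\big\{2\xi\cdot e-H(p)[e]\big\}=\min_{c\in\R}\sum_\omega\lambda g(p_\omega/\lambda)(\xi_\omega-c)^2.
\end{equation}
To obtain the second expression, subtract a multiple of $p$ from $e$ so that $e\cdot\one=0$, and attach a Lagrange multiplier to this constraint.

Let $p^1\ne p^2$ be two such beliefs, with midpoint $p$ and with $\xi\cdot p^1=\xi\cdot p^2=0$. We claim that\footnote{This inequality has the form of the weak curvature condition of \citet{mtw} in optimal transport. No result from that theory is needed.}
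\begin{equation}\label{eq:mtw}
S(p,\xi)\le\tfrac12S(p^1,\xi)+\tfrac12S(p^2,\xi).
\end{equation}
Use \eqref{eq:two} with $d_i=\nabla\Phi(p^i)$. At $m=p$, the pair $m_i=p^i/2$ satisfies the first-order condition
\[
\nabla\Phi(m_1)-d_1=\nabla\Phi(m-m_1)-d_2.
\]
Put $H_i=H(p^i/2)=2H(p^i)$. The kernels of $H_1$ and $H_2$ are distinct lines, so $H_1+H_2$ is positive definite. By the implicit function theorem, the first-order condition has a $C^1$ solution $m_1(m)$ near $p$. By concavity it is a global maximizer. The envelope theorem then shows that $W$ is $C^2$ near $p$, with Hessian form at $p$ equal to
\[
H(p)[e]-\min_{e_1+e_2=e}\big\{H_1[e_1]+H_2[e_2]\big\}.
\]
This is nonnegative because $W$ is convex. Therefore
\[
S(p,\xi)\le\max_{e_1,e_2}\sum_{i=1}^2\big\{2\xi\cdot e_i-H_i[e_i]\big\},
\]
and the right side equals that of \eqref{eq:mtw}.

\subsubsection*{Step 5: Comparing two scales}

Let $\alpha_1,\alpha_2\in\{3\lambda,4\lambda,\dots\}$. Divide a grid into four blocks of total widths $\alpha_1,\alpha_1,\alpha_2,\alpha_2$, and let $\xi$ equal $1,-1,1,-1$ on these blocks. For $a\pm\tau\in(0,\frac12)$, let $p(\tau)$ be uniform within blocks, with block probabilities
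\[
a+\tau,\qquad a-\tau,\qquad\tfrac12-a-\tau,\qquad\tfrac12-a+\tau.
\]
All densities are below $L$, and $\xi\cdot p(\tau)=0$. Define
\[
\rho(a)=\alpha_1\,g\Big(\frac a{\alpha_1}\Big)+\alpha_2\,g\Big(\frac{1/2-a}{\alpha_2}\Big).
\]
By \eqref{eq:S},
\[
S(p(\tau),\xi)=\min_c\big\{\rho(a+\tau)(1-c)^2+\rho(a-\tau)(1+c)^2\big\}=\frac4{1/\rho(a+\tau)+1/\rho(a-\tau)}.
\]
Applying \eqref{eq:mtw} to $p(\tau)$ and $p(-\tau)$ gives $1/\rho(a+\tau)+1/\rho(a-\tau)\le2/\rho(a)$. Hence
\begin{equation}\label{eq:rho}
1/\rho\text{ is concave on }(0,\tfrac12).
\end{equation}
Since $1/\rho$ is also positive, $\rho(1/4)\le2\rho(a)$ for every $a$.

Let $c_0=\lim_{x\to0}g(x)/x$, which exists and is finite by \eqref{eq:g}. Let $a\to0$ and then $\alpha_2\to\infty$ in the last inequality. This gives $\alpha_1g(1/(4\alpha_1))+c_0/4\le c_0$, that is,
\begin{equation}\label{eq:three}
g(x)/x\le3c_0\quad\text{at }x=1/(4\alpha_1).
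\end{equation}
In particular $c_0>0$, so $x\varphi''(x)\to1/c_0\in(0,\infty)$. This proves the last assertion of the theorem.

\subsubsection*{Step 6: Deriving Shannon entropy}

Now assume statement 1 for every width. Then \eqref{eq:g} holds on all of $(0,\infty)$, and $\alpha_1$ can be any positive number. By \eqref{eq:three}, the limit $c_\infty=\lim_{x\to\infty}g(x)/x$ is finite. Let $\alpha_2\to\infty$ and then $\alpha_1\to0$ in \eqref{eq:rho}. It follows that
\[
a\longmapsto\frac1{c_\infty a+c_0(1/2-a)}
\]
is concave on $(0,\frac12)$. This function is strictly convex unless $c_\infty=c_0$. So $c_\infty=c_0$, and the nondecreasing function $g(x)/x$ is constant. Therefore $\varphi''(x)=\kappa/x$ with $\kappa=1/c_0$, which is statement 3. \qed

\end{document}
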